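\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cnf}{\operatorname{Conf}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\no}{\noindent}

\title{The packing number of a link\\ via link maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\no We determine the order of growth in Freedman's link packing problem. If a link in $\R^3$ is not completely split, then the largest number of mutually split copies of it in the unit cube, with the components of each copy at least $\epsilon$ apart, is $\exp(\Theta(\epsilon^{-3}))$. Our starting point is the map to a configuration space associated to a link. Whenever this map is essential we obtain the bound $\exp(O(\epsilon^{-m}))$ in $\R^m$, even if the copies are only pairwise split up to link homotopy, and for Brunnian links this order is attained in every dimension. The classical links which the map does not detect are treated by an action on a tree.
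\end{abstract}

\section{Introduction}

Our aim in this paper is to find the growth rate of the \emph{packing number} of a link, introduced by Freedman in \cite{Freedman}. Given a link $L$ in $\R^3$ and $\epsilon>0$, one places in the unit cube $n$ copies of $L$ which are split from one another. Distinct components of a single copy must stay at distance at least $\epsilon$, while different copies may come arbitrarily close. The supremum of all possible $n$ is denoted by $n_L(\epsilon)$. The copies have no thickness, so a count of volume gives nothing, and even the finiteness of $n_L(\epsilon)$ is a topological statement.

Freedman proved finiteness for links which are not link homotopic to the unlink. His bounds are $\exp(O(\epsilon^{-3}))$ for the Hopf link and $\exp(O(\epsilon^{-9}))$ for the Borromean rings, with higher powers of $\epsilon^{-1}$ for more components, and he left the true order of growth open. Manin and Portnoy, \cite{Manin-Portnoy}, constructed $\exp(c_L\epsilon^{-3})$ copies of an arbitrary link, which settled the case of the Hopf link. They also improved and generalized the upper bounds, again by means of Milnor invariants. To our knowledge the order of growth has remained unknown for links with zero linking numbers, and no upper bound has been available for links whose Milnor invariants all vanish. (For related bounds on Milnor invariants of thick links see \cite{KKM}.) We prove that \emph{every} link which is not completely split satisfies, for small $\epsilon$,
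\begin{equation}\label{eq:main}
 c_L\,\epsilon^{-3}\ \leq\ \log_2 n_L(\epsilon)\ \leq\ 42\,\epsilon^{-3},\qquad c_L>0 .
\end{equation}
For a completely split link $n_L(\epsilon)$ is infinite. The argument falls into two parts.

In the first part we adapt the method by which Komendarczyk, \cite{Kom}, constructed the third order helicity. There the invariant $\bar\mu_{123}$ of \cite{Milnor} is realized as the Hopf degree of a map to a configuration space. This map is defined on the whole product of domains which contain the components, so a single map computes the invariant of all links inside these domains. We show that a domain with $b$ cells can therefore carry only polynomially many, in $b$, copies from a packing. Section \ref{sec:hopf} does this for the Borromean rings. Section \ref{sec:link-maps} does it for link maps in $\R^m$ with any number of components, where the copies need only be pairwise split up to link homotopy.

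In the second part we treat links which link homotopy does not see, such as boundary links. In Section \ref{sec:tree} the fundamental group of the complement takes the place of the configuration space. Section \ref{sec:lower} gives lower bounds in all dimensions, and Section \ref{sec:growth} collects the results in Theorem \ref{th:packing}.

\bigskip

\no\emph{Credits:} The reduction to a common domain by colouring a grid (Lemma \ref{lem:carrier}) is Freedman's idea, \cite{Freedman}. The lower bound in \eqref{eq:main} is due to Manin and Portnoy, \cite{Manin-Portnoy}, and Section \ref{sec:lower} is a variant of their construction. The map $F_L$ of Section \ref{sec:link-maps} is Koschorke's $\kappa$-invariant, \cite{Koschorke}. Bounding the size of a diagonal array by a rank is a standard device of extremal combinatorics, \cite{Babai-Frankl}, and Section \ref{sec:tree} is an algebraic relative of Haken's lemma on reducing spheres, \cite{Haken}.

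\section{Packings and their carriers.}\label{sec:carriers}

Throughout, $m\geq 3$ and $0<\epsilon\leq 1$. A \emph{link map} $L=\{L_1,\ldots,L_k\}$, $k\geq 2$, consists of continuous maps $L_a:S^{p_a}\to\R^m$ with pairwise disjoint images, where $1\leq p_a\leq m-2$. We write $L_a$ also for the image. A \emph{link homotopy} is a homotopy through link maps, and a \emph{link} is a link map whose components are smooth embeddings. A link is \emph{completely split} if its components lie in pairwise disjoint smooth balls. We call $L$ \emph{$\epsilon$-separated} if its components are at pairwise distance at least $\epsilon$.

\begin{definition}
Let $L^1,\ldots,L^n$ be $\epsilon$-separated link maps in $[0,1]^m$ with pairwise disjoint images.
\begin{itemize}
\item[(a)] They form a \emph{packing} of a link $L$ if they are links isotopic to $L$ and lie in pairwise disjoint smooth balls of $\R^m$.
\item[(b)] They form a \emph{homotopy packing} of a link map $L$ if each is link homotopic to $L$ and, for all $i\neq j$, the union $L^i\cup L^j$ is link homotopic to a link map in which the two copies are separated by a hyperplane.
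\end{itemize}
The suprema of $n$ in (a) and (b) are denoted by $n_L(\epsilon)$ and $n^h_L(\epsilon)$.
\end{definition}

\no Every packing is a homotopy packing, so $n_L(\epsilon)\leq n^h_L(\epsilon)$. Neither number decreases when $L$ is replaced by a sublink. Set
\begin{equation}\label{eq:v}
 v=\bigl(2+2\sqrt{m}/\epsilon\bigr)^m .
\end{equation}

\begin{lemma}[Carrier Lemma]\label{lem:carrier}
There is a number $b$, with $2\leq b\leq C_m\epsilon^{-m}$ and depending only on $m$ and $\epsilon$, with the following property. Given $\epsilon$-separated link maps $L^1,\ldots,L^n$ in $[0,1]^m$, there exist a set $J$ of at least $2^{-v}n$ indices, a connected simplicial complex $K\subset\R^m$ with at most $b$ simplices, and a continuous function $f:\R^m\to[0,1]$ such that
\begin{itemize}
\item[(i)] $f=1$ on $K$, and for $j\in J$ we have $L^j_1\subset K$ and $f=0$ on $L^j_2\cup\ldots\cup L^j_k$,
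\item[(ii)] $\Sigma=f^{-1}(\frac12)$ is a finite cell complex with at most $b$ edges, and $f^{-1}((0,1))\cong\Sigma\times(0,1)$ with $f$ as the second projection.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=\lfloor 2\sqrt m/\epsilon\rfloor+1$. Triangulate $\R^m$ by the standard subdivision of the cubical grid of mesh $1/r$, with no new vertices. Every simplex has diameter less than $\epsilon/2$, and the unit cube contains $(r+1)^m\leq v$ vertices. Let $b$ be the number of simplices with a vertex in the unit cube.

For a given $j$, call a vertex \emph{red} if it belongs to a simplex of the unit cube which meets $L^j_1$. There are at most $2^v$ possible sets of red vertices, so one of them occurs for a set $J$ of at least $2^{-v}n$ indices. Let $K$ be the full subcomplex spanned by this set. Let $f$ be affine on simplices, equal to $1$ at red vertices and to $0$ at all others.

For $j\in J$, the simplices of the cube which meet $L_1^j$ lie in $K$. Their union is connected and contains $L_1^j$ and all red vertices, so $K$ is connected. Every point of a simplex with a red vertex is at distance less than $\epsilon$ from $L^j_1$. Such a simplex therefore misses the other components of $L^j$, which proves (i). The level set $\Sigma$ has one $(d-1)$-cell in each $d$-simplex on which $f$ is not constant. The product structure comes from writing each such simplex as the join of its red face and the opposite face.
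\end{proof}

\no We say that $K$ \emph{carries} the copies $L^j$, $j\in J$. The factor $2^v$ already has the size $\exp(O(\epsilon^{-m}))$. It remains to show that a single carrier holds few copies.

\section{The Borromean rings and the Hopf degree.}\label{sec:hopf}

In this section $m=k=3$. We present this case first because it shows the mechanism with no technical overhead; the later sections do not depend on it. The space $\Cnf_3(S^3)$ of ordered triples of distinct points is homotopy equivalent to $S^3\times S^2$. Let $H:\Cnf_3(S^3)\to S^2$ be the projection used in \cite{Kom}. If $L$ has zero linking numbers, then the map
\begin{equation}\label{eq:H}
 S^1\times S^1\times S^1\longrightarrow S^2,\qquad (s,t,u)\longmapsto H\bigl(L_1(s),L_2(t),L_3(u)\bigr),
\end{equation}
has degree zero on the coordinate $2$-tori, and its Hopf degree equals $\pm2\bar\mu_{123}(L)$, \cite[Theorem 2.2]{Kom} (see also \cite{DGKMSV}).

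Suppose that the first, second and third components of all copies in a packing lie in three pairwise unlinked handlebodies. The flux formula of \cite[Section 6]{Kom} then says that $\bar\mu_{123}(L_1^i,L_2^j,L_3^l)$ is a trilinear function of the homology classes of the three curves. It vanishes unless $i=j=l$. So if $\bar\mu_{123}(L)\neq0$, the classes of the curves $L_1^i$ are linearly independent, and $n$ is at most the genus. The domains obtained by colouring a grid may well be linked, however, and then trilinearity fails. We get around this by freezing two of the components.

\begin{proposition}
Let $L$ have zero linking numbers and $\bar\mu_{123}(L)\neq0$. If $K$ carries a homotopy packing $L^1,\ldots,L^n$ of $L$, and $\pi_1(K)$ has $g$ generators, then $n\leq g(g+1)/2$.
\end{proposition}

\begin{proof}
Since $K$ misses $L_2^j$ and $L_3^j$, we may define
\[
 \Phi_j:K\longrightarrow\Map(S^1\times S^1,S^2),\qquad \Phi_j(x)(t,u)=H\bigl(x,L^j_2(t),L^j_3(u)\bigr).
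\]
The loop $\Phi_j\circ L_1^i$ is adjoint to the map \eqref{eq:H} of $\{L^i_1,L^j_2,L^j_3\}$. For $i\neq j$ it is null-homotopic, since $L^i_1$ can be split off and shrunk to a point. For $i=j$ its $e$-th power has Hopf degree $\pm2e\,\bar\mu_{123}(L)$, so the loop has infinite order. Hence the subgroup of $\pi_1(K)$ generated by the loops $L_1^i$, each joined to a base point, is mapped onto $\Z^n$ by $(\Phi_1,\ldots,\Phi_n)$.

Each $\Phi_j$ takes values in the component of maps of degree zero. The fundamental group of this component is a central extension of $\pi_2(S^2)^2$ by $\pi_3(S^2)$, \cite{Fox}, so it is nilpotent of class at most two. Thus $\Z^n$ is a subquotient of the free nilpotent group of class two on $g$ generators, whose Hirsch length is $g(g+1)/2$.
\end{proof}

\no Together with Lemma \ref{lem:carrier} this gives $n_L^h(\epsilon)\leq b^2\,2^v=\exp(O(\epsilon^{-3}))$ for the Borromean rings.

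\section{The upper bound for link maps in $\R^m$.}\label{sec:link-maps}

To a link map $L$ one associates the map
\[
 F_L=L_1\times\ldots\times L_k:\ S^{p_1}\times\ldots\times S^{p_k}\longrightarrow\Cnf_k(\R^m),
\]
whose homotopy class is a link homotopy invariant, \cite{Koschorke}. We first isolate the counting argument. The \emph{order} of a map $S^p\to Y$, $p\geq1$, is the order of its class in $\pi_p(Y)$. It depends only on the free homotopy class, and it equals $1$ exactly for null-homotopic maps.

\begin{lemma}[Diagonal Lemma]\label{lem:diagonal}
For every $p\geq1$ and every finite connected simplicial complex $T$ there is a constant $D$ with the following property. Let $K$ be a connected simplicial complex with at most $b$ simplices, $b\geq2$, let $W_1,\ldots,W_n$ be simply connected spaces, and let
\[
 \sigma_i:S^p\longrightarrow K,\qquad \Phi_j:K\longrightarrow\Map(T,W_j),\qquad 1\leq i,j\leq n .
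\]
Assume that $\Phi_j\circ\sigma_i$ is null-homotopic for $i\neq j$, and that all the maps $\Phi_j\circ\sigma_j$ have the same order $o\in\{2,3,\ldots,\infty\}$. Then $n\leq b^D$.
\end{lemma}

\begin{proof}
Order the vertices of $K$ and $T$, and regard $K\times T$ as a simplicial set. Let $Z$ be its quotient by the $1$-skeleton, and let $\iota:K\to\Map(T,Z)$ be adjoint to the quotient map. The adjoint $K\times T\to W_j$ of $\Phi_j$ is null-homotopic on the $1$-skeleton, because $W_j$ is simply connected. So, up to homotopy, \emph{every} $\Phi_j$ factors through the same map $\iota$.

Choose a base point $x_0\in K$, join the spheres $\sigma_i$ to it, and put
\[
 \Pi=\pi_p\bigl(\Map(T,Z),\iota(x_0)\bigr).
\]
We obtain homomorphisms $\Pi\to\pi_p(\Map(T,W_j))$. The $j$-th of them kills $\iota_*\sigma_i$ for $i\neq j$, and sends $\iota_*\sigma_j$ to an element of order $o$. The subgroup of $\Pi$ generated by the $\iota_*\sigma_i$ therefore maps onto the product of $n$ cyclic groups of order $o$. Such a product needs $n$ generators. Hence $n\leq\rk\Pi$, where $\rk$ denotes the least number of elements sufficient to generate every subgroup (see Appendix \ref{apx:A}).

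Now build $T$ one simplex at a time. If $T''$ is obtained from $T'$ by adding a $d$-simplex, then the restriction $\Map(T'',Z)\to\Map(T',Z)$ is a fibration whose nonempty fibres are homotopy equivalent to $\Omega^dZ$. This gives an exact sequence
\[
 \pi_{p+d}(Z)\longrightarrow\pi_p(\Map(T'',Z))\longrightarrow\pi_p(\Map(T',Z)),
\]
and by induction
\begin{equation}\label{eq:rank}
 \rk\Pi\leq\sum_{\tau\subset T}\rk\pi_{p+\dim\tau}(Z),
\end{equation}
where $\tau$ runs over the simplices of $T$. If $T$ has $b_T$ simplices, then $Z$ has at most $(2^rb)(2^rb_T)$ simplices in degree $r$, degenerate ones included. By Lemma \ref{lem:curtis} the right hand side of \eqref{eq:rank} is bounded by a polynomial in $b$ which depends only on $p$ and $T$.
\end{proof}

\no We can now prove the principal result of the first part.

\begin{theorem}[Upper bound for link maps]\label{th:link-maps}
Let $L$ be a link map in $\R^m$ such that $F_L$ is not null-homotopic. There is a constant $D$, depending only on the dimensions of the components, such that
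\[
 n^h_L(\epsilon)\leq b^D\,2^v .
\]
In particular $\log_2 n^h_L(\epsilon)\leq\bigl((2\sqrt m)^m+o(1)\bigr)\epsilon^{-m}$ as $\epsilon\to0$.
\end{theorem}

\begin{proof}
Replace $L$ by a minimal sublink for which $F_L$ is essential. It has at least two components, since $\Cnf_1(\R^m)$ is contractible. After a small link homotopy we may assume that $L$ is smooth. Put $p=p_1$ and $T=S^{p_2}\times\ldots\times S^{p_k}$. For any link map $M$ with the same source as $L$, write $M'=\{M_2,\ldots,M_k\}$ and
\[
 E_M=\bigl\{(x,t)\in\R^m\times T\ \big|\ x\neq M_a(t_a)\ \text{for } a=2,\ldots,k\bigr\}.
\]
The projection $E_M\to T$ is the pull-back along $F_{M'}$ of the fibre bundle $\Cnf_k(\R^m)\to\Cnf_{k-1}(\R^m)$, \cite{Fadell-Neuwirth}. Its fibre $W$ is $\R^m$ with $k-1$ points removed, so $W$ is simply connected. Let $Y_M$ be the space of sections of $E_M$; it depends only on $M'$. Every point $x$ off the image of $M'$ defines a constant section $t\mapsto(x,t)$. In particular the first component defines a map $S^p\to Y_M$, whose order we denote by $o(M)$. We need three facts.

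\smallskip
(1) \emph{$o(M)$ is a link homotopy invariant.} A link homotopy from $M$ to $N$ defines a bundle over $T\times[0,1]$, which is isomorphic to $E_M\times[0,1]$. The induced homeomorphism $Y_M\cong Y_N$ matches the two spheres up to homotopy.

\smallskip
(2) \emph{If a hyperplane separates $M_1$ from $M'$, then $o(M)=1$.} Indeed, $M_1$ contracts within its half-space.

\smallskip
(3) \emph{$o(L)>1$.} Otherwise $F_L$ is homotopic to the map $(s,t)\mapsto(x,F_{L'}(t))$, where $x$ is a point of $L_1$. By minimality $F_{L'}$ is null-homotopic, and we fix a null-homotopy. The complement of $L'$ is connected, because $L'$ is smooth and $p_a\leq m-2$. So $x$ can be moved in this complement to a point which the null-homotopy avoids. Then $F_L$ is null-homotopic, a contradiction.

\smallskip
Take a homotopy packing of $L$ with $n$ copies, and let $K$ and $J$ be given by Lemma \ref{lem:carrier}. For $j\in J$ the map $F_{(L^j)'}$ is null-homotopic. Hence $E_{L^j}$ is a trivial bundle and $Y_{L^j}\cong\Map(T,W)$. Since $K$ misses $(L^j)'$, the constant sections define
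\[
 \Phi_j:K\longrightarrow Y_{L^j}\cong\Map(T,W).
\]
For $i,j\in J$ the order of $\Phi_j\circ L_1^i$ is $o(\{L_1^i,L_2^j,\ldots,L_k^j\})$. By (1) and (2) it equals $1$ if $i\neq j$. By (1) and (3) it equals $o(L)>1$ if $i=j$. Lemma \ref{lem:diagonal} gives $2^{-v}n\leq|J|\leq b^D$.
\end{proof}

\no For embedded links of codimension at least three the complement itself can serve as the target.

\begin{proposition}\label{prop:longitude}
Let $L$ be a link with $p_a\leq m-3$ for $a\geq2$. If $L_1$ is not null-homotopic in the complement of the other components, then $n_L(\epsilon)\leq b^D2^v$ with $D=D(p_1)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:carrier} to a packing. Let $T$ be a point, let $W_j$ be the complement of $L_2^j\cup\ldots\cup L_k^j$, which is simply connected by general position, and let $\Phi_j:K\to W_j$ be the inclusion. For $i\neq j$ the sphere $L_1^i$ contracts inside the ball which contains $L^i$. For $i=j$ its order in $W_j$ is that of $L_1$ in the complement of $L_2\cup\ldots\cup L_k$. Now apply Lemma \ref{lem:diagonal}.
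\end{proof}

\section{Non-split links of codimension two.}\label{sec:tree}

The Whitehead link and all boundary links in $\R^3$ are link homotopically trivial, so Theorem \ref{th:link-maps} says nothing about them. We keep the plan of the previous section, namely to show that a small carrier cannot interact with many copies, but we now use the hypersurface $\Sigma$ and the whole fundamental group. Recall that a group is \emph{freely indecomposable} if it is not a free product of two nontrivial subgroups.

\begin{theorem}[Upper bound in codimension two]\label{th:tree}
Let $L$ be a link of $(m-2)$-spheres in $\R^m$. Suppose that $G=\pi_1(\R^m\setminus L)$ has a freely indecomposable subgroup $G_0$ which contains meridians of two different components. Then
\[
 n_L(\epsilon)\leq b\,2^v .
\]
\end{theorem}

\begin{proof}
Number the components so that the two meridians belong to $L_1$ and $L_2$. Apply Lemma \ref{lem:carrier} to a packing and suppose, for a contradiction, that $|J|>b$. Let $X$ be the complement of $\bigcup_{j\in J}L^j$. The copies lie in disjoint balls, so by van Kampen's theorem $\Gamma=\pi_1(X)$ is the free product of groups $G^j\cong G$, $j\in J$.

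Let $\Sigma_s$ be the components of $\Sigma\subset X$, let $e_s$ be the number of edges of $\Sigma_s$, and let $C_s\subset\Gamma$ be the image of $\pi_1(\Sigma_s)$. By the Kurosh subgroup theorem, $C_s$ is the free product of a free group and of the groups $C_s\cap\gamma G^j\gamma^{-1}$, where $j\in J$ and $\gamma$ runs over suitable representatives of the double cosets $C_s\backslash\Gamma/G^j$. Since $C_s$ is generated by $e_s$ elements, Grushko's theorem shows that at most $e_s$ of these factors are nontrivial (for both theorems see \cite{Lyndon-Schupp}). We have $\sum_se_s\leq b<|J|$. Hence there is an index $j\in J$ such that
\begin{equation}\label{eq:trivial}
 G^j\cap\gamma C_s\gamma^{-1}=\{1\}\qquad\text{for all $s$ and all }\gamma\in\Gamma .
\end{equation}

Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in the universal cover $\widetilde X$. Form the graph $\mathcal T$ with a vertex for each component of $\widetilde X\setminus\widetilde\Sigma$ and an edge for each component of $\widetilde\Sigma$. It is a tree, since $\widetilde X$ is simply connected and $\widetilde\Sigma$ has a product neighbourhood. Call a vertex \emph{red} if $f>\frac12$ on the corresponding region, and \emph{blue} otherwise. Every edge joins a red vertex to a blue one. The group $\Gamma$ acts on $\mathcal T$ preserving the colours, and the stabilizers of edges are the conjugates of the groups $C_s$.

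By \eqref{eq:trivial} the copy $G_0^j\subset G^j$ of $G_0$ acts on $\mathcal T$ without inversions and with trivial edge stabilizers. It is therefore the free product of a free group and of stabilizers of vertices, \cite[Chapter I, \S5]{Serre}. It is freely indecomposable, and it is not cyclic, since the two meridians are independent in $H_1(X)$. Consequently $G_0^j$ fixes a vertex $w$.

A meridian of $L^j_1$ is freely homotopic to a small loop on which $f>\frac12$, so it fixes a red vertex. In the same way a meridian of $L_2^j$ fixes a blue vertex. Thus one of the two meridians in $G_0^j$ fixes both $w$ and a vertex of the other colour. It then fixes the edges of the path between them. Meridians are nontrivial, so this contradicts \eqref{eq:trivial}.
\end{proof}

\begin{remark}
In Lemma \ref{lem:carrier}, and hence in all the upper bounds, we used only the distance from one suitably chosen component of each copy to the remaining components of that copy.
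\end{remark}

\section{Lower bounds.}\label{sec:lower}

It is easy to stack many copies of a link diagram in thin parallel slabs, but then the two strands at a crossing are very close. The next lemma repairs a crossing in $2^N$ slabs at once, inside a box of length $N+1$. We use coordinates $(x,y,t)$ on $\R^3$, and set
\[
 Q=[-4,4]^2\times[0,N+1],\qquad y_w=\sum_{\ell=1}^Nw_\ell\,5^{-\ell}\quad\text{for } w\in\{0,1\}^N .
\]
Choose disjoint thin slabs $\Omega_w$ around the planes $y=y_w$. In each $\Omega_w\cap Q$ take two arcs from $(\pm\frac12,y_w,0)$ to $(\mp\frac12,y_w,N+1)$ which form a braid with one crossing. The crossing has the same sign in all slabs, and the arcs are parallel to the $t$-axis near their ends.

\begin{lemma}\label{lem:crossing}
There is a diffeomorphism $\psi$ of $\R^3$, supported in $Q$ and isotopic to the identity, which takes the two arcs in each $\Omega_w$ to arcs at distance at least $c_0$ from each other. The constant $c_0>0$ is independent of $N$.
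\end{lemma}

\begin{proof}
We describe a motion of the unit segments $[-\frac12,\frac12]\times\{y_w\}$ in the $(x,y)$-plane, with $t$ as time. For $\theta\in\R^N$ put
\begin{equation}\label{eq:z}
 z_w(\theta)=\sum_{\ell=1}^Nw_\ell\,\bigl(-2\sin\theta_\ell,\ 5^{-\ell}\cos\theta_\ell\bigr).
\end{equation}
For $t\in[0,1]$ rotate the plane rigidly by the angle $\pi$ about the origin. This moves the midpoints from $z_w(0,\ldots,0)$ to $z_w(\pi,\ldots,\pi)$. For $t\in[\ell,\ell+1]$, $\ell=1,\ldots,N$, decrease $\theta_\ell$ from $\pi$ to $0$, keeping the segments horizontal with midpoints $z_w(\theta)$. At the end each segment is back in its place and has made a half turn. We parametrize the stages so that the motion is smooth and stationary near integer times. All speeds are then bounded by an absolute constant $\nu$, and the motion stays in the interior of $[-4,4]^2$.

The segments remain disjoint. This is clear during the rotation. Afterwards, let $s$ be the first digit in which $w$ and $w'$ differ. The $y$-coordinate of $z_w-z_{w'}$ is $\pm5^{-s}\cos\theta_s$, up to an error less than $5^{-s}/4$. It can vanish only while $\theta_s$ is moving and $|\cos\theta_s|<\frac14$. At such a time the $x$-coordinates differ by $2|\sin\theta_s|>1$.

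The midpoints trace the trivial braid. To see this, decrease the coefficient $2$ in the $\ell$-th term of \eqref{eq:z} to $5^{-\ell}$. By the computation just made, the midpoints stay distinct during this deformation. In complex notation they become $i\sum_\ell w_\ell5^{-\ell}e^{i\theta_\ell}$, and these $2^N$ points are distinct for \emph{all} $\theta\in\R^N$. The rotation is the diagonal path from $(0,\ldots,0)$ to $(\pi,\ldots,\pi)$. So the whole motion of the midpoints is the image of a closed loop in $\R^N$.

It follows that the endpoints of the segments trace the braid obtained from the trivial one by doubling each strand with a half twist. After a reflection in $x$, if necessary, this is the braid formed by the given arcs. The isotopy extension theorem provides $\psi$. Finally, take points on the traces of the two ends of one segment, at times differing by $\tau$. Their distance is at least $\max(\tau,1-\nu\tau)\geq 1/(1+\nu)=c_0$.
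\end{proof}

\no The last estimate remains valid when the two strands are continued outside of $Q$ parallel to the $t$-axis.

\begin{theorem}[Lower bound]\label{th:lower}
Let $L$ be a link in $\R^m$. Assume that either
\begin{itemize}
\item[(a)] $m=3$ (Manin--Portnoy, \cite{Manin-Portnoy}), or
\item[(b)] the components $L_1,\ldots,L_{k-1}$ form a trivial link.
\end{itemize}
Then there is $c_L>0$ such that $\log_2n_L(\epsilon)\geq c_L\epsilon^{-m}$ for all small $\epsilon$.
\end{theorem}

\begin{proof}
By Appendix \ref{apx:B} it is enough to place $2^N$ split copies of $L$, each $c$-separated, in a box $[-C,C]^{m-1}\times[0,CN]$, with $c$ and $C$ independent of $N$.

(a) Draw $L$ in the $(x,t)$-plane as a closed braid, with each crossing in its own translate of $[-4,4]\times[0,N+1]$. Keep the strands at distance at least $1$ from each other outside of these rectangles. Keep each rectangle at distance at least $1$ from the other rectangles and from all strands but its own two, which continue straight for a unit length. The diagram has bounded width and length $O(N)$. Put a copy of $L$ with this diagram in every slab $\Omega_w$, flat outside of the crossing boxes. These copies lie in disjoint balls. Applying Lemma \ref{lem:crossing} in every crossing box makes each of them $c_0$-separated.

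(b) Draw in the same way $k-1$ Hopf links $\alpha_a\cup\beta_a$, one after another along the $t$-axis, and join $\beta_a$ to $\beta_{a+1}$ by a straight arc $\gamma_a$. In a given slab let $D_a$ and $D'_a$ be the standard discs spanning $\alpha_a$ and $\beta_a$. Let $\psi$ now denote the product of the diffeomorphisms of Lemma \ref{lem:crossing} over all crossing boxes. It preserves each box, so we can space the picture in such a way that the sets $\psi(D_a\cup D_a')$ are at mutual distance at least $1$, and the arcs $\gamma_a$ are at distance at least $1$ from the boxes and from all the discs $\psi(D_{a'})$. Writing $\R^m=\R^3\times\R^{p_a-1}\times\R^{m-p_a-2}$, define
\[
 A_a=\partial\bigl(D_a\times[-1,1]^{p_a-1}\times\{0\}\bigr),\qquad
 B_a=\partial\bigl(D'_a\times\{0\}\times[-1,1]^{m-p_a-2}\bigr).
\]
After rounding corners, the spheres $A_a$ have dimensions $p_a$ and form a trivial link, and $B_a$ is a meridian sphere of $A_a$.

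Let $P$ be the union of the spheres $B_a$ and the arcs $\gamma_a\times\{0\}$. A regular neighbourhood of $P$ is the standard boundary connected sum of the manifolds $D^{p_a+1}\times S^{m-p_a-1}$. Its complement in $S^m$ is a regular neighbourhood of the spheres $A_a$ together with $k-2$ arcs. Isotope $L$ so that $L_a=A_a$ for $a<k$. The last component has codimension at least two, so it can be moved off these arcs, and then into an arbitrarily small neighbourhood of $P$. This places a copy of $L$ in each $\Omega_w\times\R^{m-3}$.

Now apply $\psi\times\mathrm{id}$. Take a point of $A_a$ and a point of $B_a$. Either one of them has a coordinate $\pm1$ in $\R^{m-3}$ where the other has $0$, or they project to $\alpha_a$ and $\beta_a$. In both cases their images are at distance at least $c_0$. The remaining distances between the images of the $A_a$ and of $P$ are at least $1$ by the spacing. So the copies are $(c_0/2)$-separated.
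\end{proof}

\section{The growth of packing numbers.}\label{sec:growth}

\begin{theorem}[Packing Theorem]\label{th:packing}
The following statements hold for all sufficiently small $\epsilon$.
\begin{itemize}
\item[(i)] Let $L$ be a link in $\R^3$. If $L$ is completely split, then $n_L(\epsilon)=\infty$. Otherwise
\[
 c_L\,\epsilon^{-3}\leq\log_2n_L(\epsilon)\leq42\,\epsilon^{-3}.
\]
\item[(ii)] Let $L$ be a link in $\R^3$. If $L$ is link homotopic to the unlink, then $n_L^h(\epsilon)=\infty$. Otherwise
\[
 c_L\,\epsilon^{-3}\leq\log_2n^h_L(\epsilon)\leq42\,\epsilon^{-3}.
\]
\item[(iii)] Let $L$ be a link in $\R^m$ which becomes trivial after removing some component. If $F_L$ is not null-homotopic, then $\log_2 n_L(\epsilon)$ and $\log_2 n_L^h(\epsilon)$ both lie between two positive multiples of $\epsilon^{-m}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $L$ be completely split. Choose $k$ points inside the cube at mutual distance greater than $\epsilon$, and put $n$ tiny copies of $L_a$, in disjoint balls, near the $a$-th point. Joining the balls of each copy by thin tubes shows that this is a packing, for any $n$. This proves the claims of infiniteness in (i) and (ii). All the lower bounds follow from Theorem \ref{th:lower} and the inequality $n_L\leq n_L^h$.

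If $L\subset\R^3$ is not completely split, then it is a split union of non-split links, one of which has at least two components. The exterior of this link in $S^3$ is irreducible and has incompressible boundary. By Kneser's conjecture, \cite[Theorem 7.1]{Hempel}, its group $G_0$ is freely indecomposable. Since $G_0$ is a free factor of the group of $L$, Theorem \ref{th:tree} applies. For $m=3$ we have $\epsilon^3v\to24\sqrt3<42$, and this proves (i).

If $L\subset\R^3$ is not link homotopic to the unlink, take a minimal sublink $M$ with this property. All proper sublinks of $M$ are link homotopically trivial. On link homotopy classes of such links the invariant $[F_M]$ is injective, by \cite[Theorem 6.1 and Corollary 6.2]{Koschorke} (see also \cite{CKS}). Hence $F_M$ is essential, and Theorem \ref{th:link-maps} gives (ii). The upper bound in (iii) is Theorem \ref{th:link-maps} itself.
\end{proof}

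\begin{remark}
The threshold for $\epsilon$ in the upper bound of (i) does not depend on $L$, because the bound $b\,2^v$ does not. Part (iii) covers the Hopf links and the Borromean rings of all dimensions. By Proposition \ref{prop:longitude} and Theorem \ref{th:lower}, $\log n_L(\epsilon)$ also has order $\epsilon^{-m}$ whenever $L_2$ is an unknot of codimension at least three, $k=2$, and $L_1$ is essential in the complement of $L_2$.
\end{remark}

\section{Comparison with the approach via finite quotients.}

In \cite{Freedman} the colouring of the grid is followed by a second pigeonhole argument. The curves in a coloured region are sorted by their classes in a finite nilpotent quotient of its fundamental group, and two copies with equal classes lead to a contradiction. If the region has $g$ independent loops, a quotient of class $d$ has about $\exp(g^d)$ elements. Since $g$ may be of order $\epsilon^{-3}$, this step produces the higher powers of $\epsilon^{-1}$ in the exponent. Lemma \ref{lem:diagonal} compares all the copies at once, and so it needs only the \emph{rank} of a group and not the number of its elements. That rank is polynomial in $\epsilon^{-1}$, which is negligible next to the number of colourings.

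The configuration space is what lets this argument work for link maps. The complement of a link map changes under link homotopy and is in general far from nilpotent, whereas $\Map(T,W)$ is one fixed space with $W$ simply connected. Theorem \ref{th:tree} needs no Milnor invariant at all, but it does use that the copies are embedded and simultaneously split.

Two questions remain open. We do not know whether $\epsilon^3\log n_L(\epsilon)$ has a limit, or whether such a limit would depend on $L$. For $m\geq4$ we have no upper bound for non-split links which satisfy none of the hypotheses of Theorem \ref{th:link-maps}, Proposition \ref{prop:longitude} and Theorem \ref{th:tree}, and we prove the lower bound only in case (b) of Theorem \ref{th:lower}.

\section*{Appendices}
\appendix

\section{Ranks of homotopy groups}\label{apx:A}

For a group $G$ let $\rk G\in\{0,1,\ldots,\infty\}$ be the least $r$ such that every subgroup of $G$ is generated by $r$ elements. It does not increase under passage to subgroups and quotients. If $G_1\to G\to G_2$ is exact, then $\rk G\leq\rk G_1+\rk G_2$. The free nilpotent group of class $c$ on $s\geq2$ generators has a central series whose quotients are free abelian of ranks at most $s,s^2,\ldots,s^c$. Its rank is therefore at most $s^{c+1}$.

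\begin{lemma}\label{lem:curtis}
For every $r\geq1$ there is $c=c(r)$ with the following property. Let $Z$ be a simplicial set with one vertex, no nondegenerate edges, and at most $s$ simplices in degree $r$, where $s\geq2$. Then $\rk\pi_r(Z)\leq s^{c+1}$.
\end{lemma}

\begin{proof}
Kan's loop group $GZ$ is a connected free simplicial group with $\pi_{r-1}(GZ)\cong\pi_r(Z)$. In degree $r-1$ it is free on at most $s$ generators. We use the connectivity theorem of Curtis, \cite{Curtis}: if $G$ is a connected free simplicial group, then the term $\Gamma_cG$ of its lower central series has $\pi_q(\Gamma_cG)=0$ for $q<\log_2c$. Thus, for $c=2^r$,
\[
 \pi_r(Z)\cong\pi_{r-1}\bigl(GZ/\Gamma_{c+1}GZ\bigr).
\]
The $(r-1)$-st homotopy group of a simplicial group is a subquotient of its group of $(r-1)$-simplices. Here that group is free nilpotent of class $c$ on at most $s$ generators.
\end{proof}

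\section{Folding a long box into a cube}\label{apx:B}

Suppose that $2^N$ split, $c$-separated copies of $L$ lie in the cylinder $D^{m-1}_\rho\times[0,\rho N]$ of radius $\rho\geq1$, where $c\leq1$ and $\rho$ do not depend on $N$. Let $R=\lceil N^{1/m}\rceil+1$. Take a path which visits every vertex of a cubical grid with $R^m$ vertices and mesh $20\rho$ exactly once, and round its corners with radius of curvature at least $5\rho$. We obtain a smooth curve of length at least $10\rho R^m$ whose normal tube of radius $2\rho$ is embedded. The tube lies in a cube of side $30\rho R$.

A parallel normal frame along the curve defines an orientation preserving parametrization $\phi$ of the tube by a straight cylinder, and the differential of $\phi^{-1}$ has norm at most $2$. Place the given cylinder in the middle of this one. If two of its points have images at distance less than $\rho$, then the segment between the images stays in the tube. Hence
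\[
 |\phi(x)-\phi(x')|\geq\min\bigl(\rho,\tfrac12|x-x'|\bigr).
\]
An orientation preserving embedding of a ball is isotopic to the inclusion, so the images are again split copies of $L$. After rescaling the cube to unit size they form a packing with $\epsilon=c/(60\rho R)$. Therefore $\log_2n_L(\epsilon)\geq c_L\epsilon^{-m}$ for all small $\epsilon$.

\end{document}
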